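# Contention Resolution on a Fading Channel in Nearly Logarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contention resolution on a single-hop SINR channel with uniform power. For every placement of at most $n$ nodes in $\mathbb R^d$, and every path-loss exponent $\alpha>d$, we show that a leader can be elected in $O(\log n\cdot\log\log n\cdot\log\log\log n)$ rounds with high probability. The best previous bounds were $O(\log^2 n/\log\log n)$ and $O(\log n+\log\Delta)$, where $\Delta$ is the ratio of the largest to the smallest distance. Together with the known $\Omega(\log n)$ lower bound, this shows that the worst-case complexity of the problem is $(\log n)^{1+o(1)}$.

## 1 Introduction

Fineman, Gilbert, Kuhn, and Newport [3] study how fast a group of wireless nodes can break symmetry when signals fade with distance. In the classical radio model, where any two transmissions collide, this takes $\Theta(\log^2 n)$ rounds. They show that fading helps: $O(\log n+\log\Delta)$ rounds suffice, and $\Omega(\log n)$ rounds are necessary. These bounds match when $\Delta$ is polynomial in $n$. In general, however, $\Delta$ is unbounded. For nodes at positions $2,4,8,\ldots,2^n$ on a line, the upper bound is linear in $n$.

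This paper considers arbitrary placements. For these, the best known bound was the $O(\log^2n/\log\log n)$ of Jurdziński and Stachowiak [6]. It was therefore open whether fading saves a logarithmic factor in the worst case, or almost nothing.

We show that it saves a factor of $(\log n)^{1-o(1)}$ on every placement. This determines the exponent of $\log n$ in the complexity of the problem. It does not determine the exact order: a factor of $\log\log n\cdot\log\log\log n$ still separates the upper and lower bounds.

### 1.1 The Model

Let $V\subset\mathbb R^d$ be a non-empty set of at most $n$ participating *nodes*. Nodes have private random bits and start together. They have no identifiers and know nothing about their positions. In each synchronous round, each node either transmits with power $P$ or listens. If $S$ is the set of senders, then a listener $x$ *hears* $y\in S$ when
$$P\|xy\|^{-\alpha}\ \ge\ \beta\Big(N+\sum_{z\in S\setminus\{y\}}P\|xz\|^{-\alpha}\Big).$$
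Here $\|xy\|$ is Euclidean distance, $N\ge0$ is the noise, and $\alpha>d$ and $\beta\ge1$ are known constants. Senders get no feedback, and listeners cannot tell a collision from silence.

As in [3], the network is single-hop with a constant margin: $P\|xy\|^{-\alpha}\ge(1+\zeta)\beta N$ for all distinct $x,y\in V$, where $\zeta>0$ is a known constant. Put
$$I(x,y)=\sum_{z\in S\setminus\{y\}}\big(\|xy\|/\|xz\|\big)^\alpha,\qquad \gamma=\frac{\zeta}{(1+\zeta)\beta}.$$
We use only two consequences of the model:

- **(H1)** If $I(x,y)\le\gamma$, then the listener $x$ hears $y$.
- **(H2)** If $x$ hears $y$, then $I(x,y)\le1$.

*Contention resolution* is solved in the first round in which exactly one node transmits. Our algorithm also elects a leader. All nodes are initially *active*, and a node that *retires* never transmits again.

**Theorem 1.** *There is an algorithm, which uses no knowledge of $n$ or $\Delta$, with the following property. For every $V$ with $|V|\le n$, with probability at least $1-1/n$, within*
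$$O(\log n\cdot\log\log n\cdot\log\log\log n)$$
*rounds exactly one node remains active and this node transmits alone.*

Since $n$ is any upper bound on $|V|$, the failure probability can be made $n^{-c}$ for any constant $c$. Logarithms are binary. Hidden constants depend only on $d,\alpha,\beta,\zeta$.

### 1.2 Related Work

The table lists bounds that hold with high probability.

| Ref. | Channel | Rounds |
|---|---|---|
| [1, 2, 10] | radio, no collision detection | $\Theta(\log^2n)$ |
| [5] | SINR, arbitrary power control | $2$ |
| [6] | SINR, uniform power | $O(\log^2n/\log\log n)$ |
| [3] | SINR, uniform power | $O(\log n+\log\Delta)$ |
| [3] | SINR, uniform power | $\Omega(\log n)$ |
| Here | SINR, uniform power | $O(\log n\cdot\log\log n\cdot\log\log\log n)$ |

The first improvement on the radio bound holds for all placements.

**Theorem 2** (Jurdziński and Stachowiak 2015). *Contention resolution on a fading channel can be solved in $O(\log^2n/\log\log n)$ rounds with high probability.*

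The closest work to ours is the following.

**Theorem 3** (Fineman, Gilbert, Kuhn, and Newport 2016). *In the plane, with $\alpha>2$, contention resolution can be solved in $O(\log n+\log\Delta)$ rounds with high probability. Every algorithm that succeeds with high probability needs $\Omega(\log n)$ rounds.*

The complexity with uniform power is sometimes quoted as $\Theta(\log n)$, for example in [5]. The upper bound behind this statement requires $\log\Delta=O(\log n)$. Halldórsson, Holzer, Markatou, and Lynch [5] show that two rounds suffice if nodes can choose their power, and that this requires an exponentially large power range.

Our proof borrows several ideas.

- The rule that a node retires when it hears another is from [3], as is the idea of showing that many nodes face little interference.
- Trying geometrically spaced transmission probabilities goes back to Bar-Yehuda, Goldreich, and Itai [1].
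- Exponential chains, like the example above, are standard hard instances in the SINR model [9]. We remove a whole chain at once, in the spirit of tree contraction [7].
- Repairing rare local failures at successively larger scales is a familiar technique, used for instance by Gács [4].

Section 2 sets up guarantees that hold inside a ball, whatever happens outside it. Section 3 amplifies these guarantees and proves Theorem 1.

## 2 Local Guarantees

Fix $L$ with $|V|\le2^L$, and assume that $L$ is at least a sufficiently large constant $L_0$. Let
$$c_0=\gamma/4^{\alpha+1},\qquad \eta=(1-d/\alpha)/4,\qquad \lambda=8+6/\eta .$$

**Steps.** In a round with *parameter* $m\ge2$, every active node tosses a fresh coin that shows heads with probability $1/m$. We call such a node a *head*. Active nodes that do not transmit listen. There are two kinds of step.

- $\mathrm{Knock}(m)$ takes one round. The heads transmit, and every node that hears retires.
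- $\mathrm{Relay}(m)$ takes two rounds. In the first, the heads transmit and nobody retires. In the second, the new heads that heard something in the first round transmit, and every node that hears retires.

A node retires only when it hears a sender, and that sender stays active. So the set $A$ of active nodes is never empty.

**Loads.** Let $B(x,r)$ denote a closed ball and let $\mu(x,r)=|A\cap B(x,r)|$. For $S\subseteq V$, define
$$F_S(x,r)=\sum_{y\in S}\min\{1,(r/\|xy\|)^\alpha\},$$
where the term for $y=x$ is $1$. We call $F=F_A$ the *load*. It is non-decreasing in $r$, non-increasing in time, and at least $\mu(x,r)$.

For $u\ge2$, let $\rho_u(x)$ be the least $r$ with $\mu(x,r)>u$, or $\infty$ if there is none. It is positive, $1$-Lipschitz in $x$, and non-decreasing in time. We use three facts.

- **(F1)** If $\|ox\|+r\le R$, then $F(x,r)\le F(o,R)$. Indeed, every $y\notin B(o,R)$ has $\|xy\|\ge\|oy\|-(R-r)\ge(r/R)\|oy\|$.
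- **(F2)** If $r\le R$, then the nodes outside $B(x,R)$ contribute at most $(r/R)^\alpha F(x,R)$ to $F(x,r)$.
- **(F3)** Suppose $S\subseteq A$ and $\rho_u(y)\ge r$ for all $y\in S$. Then a ball of radius $r/3$ contains at most $u$ points of $S$. So a ball of radius $t\ge r$ contains $O(u(t/r)^d)$ of them. Since $\alpha>d$, it follows that $F_S(x,2r)=O(u)$ for every $x$.

**Surges.** A round with parameter $m$ *surges* if some ball $B(o,r)$, with $o\in V$, contains more than $6\mu(o,r)/m+4L$ heads. A binomial variable $X$ satisfies $\Pr\{X\ge t\}\le2^{-t}$ for $t\ge6\,\mathrm E[X]$ [8, Theorem 4.4]. These balls define at most $2^{2L}$ sets of nodes, so a round surges with probability at most $2^{-2L}$.

We have $F_S(o,R)=\int_0^1|S\cap B(o,Rt^{-1/\alpha})|\,dt$, and every sender is a head. So, in a round that does not surge, the set $S$ of senders satisfies
$$F_S(o,R)\le6F(o,R)/m+4L\qquad\text{for all } o\in V,\ R>0.\tag{1}$$

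**Arenas.** A ball $B(o,R)$ with $o\in V$ is an *$h$-arena* if $F(o,R)\le2^h$. An $h$-arena remains one forever. Each argument below has a *width* $w\ge\log L$, and we write
$$R'=2^{-3w}R.$$
Our first lemma says that, near the center of an arena, outside senders can be ignored.

**Lemma 1.** *Let $B(o,R)$ be an $h$-arena, and consider a round with parameter $m\ge2^{h-w}$ that does not surge. Let $x\in B(o,R')$ be a listener and $y$ a sender with $\|xy\|\le R'$. If the senders in the arena contribute at most $\gamma/2$ to $I(x,y)$, then $x$ hears $y$.*

*Proof.* A sender $z$ outside the arena has $\|xz\|\ge\|oz\|/2$. By (1), these senders contribute at most
$$(2R'/R)^\alpha(6\cdot2^w+4L)\le2^{1-3w}\cdot10\cdot2^w\le\gamma/2,$$
since $\alpha>1$ and $2^w\ge L\ge L_0$. Now apply (H1). ∎

**Lemma 2.** *Let $B(o,R)$ be an $h$-arena, and consider a round with parameter $m\ge2^{h-w}$ in which all heads transmit. Suppose that $B(x,r)\subseteq B(o,R'/2)$ and $F(x,r)\le c_0m$. Then there is an event, determined by the coins in the arena and of probability at least $\mu(x,r)/(4m)$, on which:*

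1. *exactly one node of $B(x,r)$ transmits; and*
2. *unless the round surges, all other active nodes of $B(x,r)$ hear it.*

*Given this event, the sender is uniformly distributed in $A\cap B(x,r)$.*

*Proof.* Let $k=\mu(x,r)\le m/2$. The ball contains exactly one head with probability $(k/m)(1-1/m)^{k-1}\ge k/(2m)$. Independently, by Markov's inequality, with probability at least $1/2$ the heads $z$ in $B(o,R)\setminus B(x,r)$ satisfy $\sum_z(r/\|xz\|)^\alpha\le2c_0$.

Suppose both events occur. Each such $z$ then has $\|xz\|\ge4r$. So, for $v,y\in B(x,r)$,
$$\sum_z(\|vy\|/\|vz\|)^\alpha\le\sum_z(4r/\|xz\|)^\alpha\le\gamma/2,$$
and Lemma 1 applies. ∎

**Errors.** A *procedure* is a fixed sequence of steps. Its guarantee consists of a hypothesis and a goal for an arena. We say that it attains the goal *with error $\varepsilon$* if the following holds for every initial active set, every $k\ge1$, and every $k$ pairwise disjoint arenas that satisfy the hypothesis:
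$$\Pr\{\text{no round surges, and all $k$ arenas miss the goal}\}\le\varepsilon^k.$$
The exponent $k$ is what will allow amplification.

**Lemma 3.**

1. *If the goal of one procedure supplies the hypothesis of the next, for the same arena or a smaller concentric one, then their errors add.*
2. *Suppose each arena has a potential $\Phi\ge0$ that is initially $2^{O(w)}$, and that its goal holds when $\Phi<1$. Suppose that, given the past, a step multiplies $\Phi$ by at most $1-X$ unless one of its rounds surges. Here $X\in[0,1]$ is determined by the coins in the arena, and $\mathrm E[X]=\Omega(1)$. Then $O(w)$ repetitions of the step attain the goal with error $2^{-10w}$.*

*Proof.* For Part 1, let the errors be $\varepsilon_1$ and $\varepsilon_2$. Split according to which arenas miss the first goal, and condition on the history at the end of the first procedure. This gives the bound $\sum_j\binom kj\varepsilon_1^j\varepsilon_2^{k-j}=(\varepsilon_1+\varepsilon_2)^k$.

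For Part 2, the variables $X$ of disjoint arenas are independent given the past. So, after $T$ steps,
$$\mathrm E\Big[\mathbf 1_{\text{no surge}}\prod_{i=1}^k\Phi_i\Big]\le\big(2^{O(w)}e^{-\Omega(T)}\big)^k.$$
If all $k$ arenas miss the goal, then the product is at least $1$. Apply Markov's inequality. ∎

When $\Phi=0$ we always take $X=1$.

An *$(h,b)$-reducer* is a procedure whose hypothesis is $F(o,R)\le2^h$ and whose goal is
$$F\big(o,2^{-\lambda(h-b)}R\big)\le2^b .$$
By Lemma 3, an $(h,h')$-reducer followed by an $(h',b)$-reducer is an $(h,b)$-reducer, and the errors add. The next lemma gives a slow reducer, which we use only for small widths.

**Lemma 4.** *If $b\ge2$ and $w=h-b\ge\log L$, then there is an $(h,b)$-reducer with error $2^{-8w}$ that takes $O(w^2)$ rounds.*

*Proof.* Suppose that $F(o,s)\le M$, where $s\le R'/2$ and $M\ge2^b$. Let $\Phi$ be the indicator of $\mu(o,s)>M/4$. If $\Phi=1$, then by Lemma 2 the step $\mathrm{Knock}(M/c_0)$ leaves only one active node in $B(o,s)$, on an event of probability at least $c_0/16$.

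By Lemma 3, $O(w)$ such steps attain $\mu(o,s)\le M/4$ with error $2^{-10w}$. Then (F2) gives $F(o,s/4)\le M/2$.

Do this $\lceil w\rceil$ times, starting from $s=R'/2$ and $M=2^h$. The final radius is at least $2^{-5w-3}R\ge2^{-\lambda w}R$. The error is at most $\lceil w\rceil2^{-10w}\le2^{-8w}$. ∎

## 3 Proof of the Upper Bound (Theorem 1)

We want a reducer of width about $L$ whose error is $2^{-\Omega(L)}$. We build it from two reducers of about half the width, whose errors are too large, and then repair what they miss.

The repair has three parts. First, failures in disjoint arenas multiply, so the nodes that were missed are concentrated around at most three points (Lemma 5). Second, Knock steps make every annulus around these points sparse, so that what remains resembles a few exponential chains (Lemma 6). Third, in a chain only the nodes near the inner end hear anything. There are so few of them that a Relay step lets one transmit alone and clear the chain (Lemma 7).

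Throughout Lemmas 5–8, $B(o,R)$ is an $h$-arena, $a\ge1$, and
$$w=h-a\ge\log L,\qquad u=2^a,\qquad\rho=\rho_u .$$

**Lemma 5.** *An $(h,a)$-reducer with error $\varepsilon$ also attains the following goal, with error $2^{3w}\varepsilon^3$. There is a set $Z$ of at most three points, including $o$, such that*
$$\rho(x)\ge2^{-\lambda w}\operatorname{dist}(x,Z)/11\qquad\text{for every active }x\in B(o,R').\tag{2}$$

*Proof.* Let $\kappa=2^{-\lambda w}$. Before the reducer starts, consider the balls $B(x,\rho(x))$ for which $x\in A\cap B(o,R')$ and $\rho(x)\le R'$. Select disjoint ones greedily, in order of increasing radius, and let $Q$ be the set of their centers. Each selected ball lies in the arena and contains more than $u$ active nodes, so $|Q|\le2^w$. Every $x$ under consideration is within $2\rho(x)$ of $Q$.

For a triple $p_1,p_2,p_3$ of distinct points of $Q$, put $\ell_i=\min_{j\ne i}\|p_ip_j\|$. The balls $B(p_i,\ell_i/3)$ are disjoint and lie in $B(o,R)$. By (F1), they are $h$-arenas. Call the triple *bad* if all three miss the reducer's goal.

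Given $k$ disjoint arenas, there are at most $2^{3wk}$ ways to choose a triple in each, and every choice gives $3k$ disjoint arenas. So the probability that there is no surge and every arena has a bad triple is at most $(2^{3w}\varepsilon^3)^k$.

Suppose that there is no bad triple, and let $\rho$ now refer to the final active set. Start with $Z=\emptyset$, where $\operatorname{dist}(p,\emptyset)=\infty$. While some $p\in Q$ has finite $\rho(p)\le\kappa\operatorname{dist}(p,Z)/3$, add to $Z$ such a point with least $\rho(p)$.

The selected values of $\rho$ are non-decreasing. So, if three points were selected, they would satisfy $\rho(p_i)\le\kappa\ell_i/3$ for $i=1,2,3$. This gives $F(p_i,\kappa\ell_i/3)>u$, and the triple would be bad. Hence at most two points are selected. Add $o$ to $Z$. Then $\rho(p)\ge\kappa\operatorname{dist}(p,Z)/3$ for all $p\in Q$.

Let $x\in B(o,R')$ be active. If $\rho(x)>R'$, then (2) holds because $o\in Z$. Otherwise, since $\rho(x)$ has not decreased, some $p\in Q$ has $\|xp\|\le2\rho(x)$. Thus $\rho(p)\le3\rho(x)$, and
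$$\operatorname{dist}(x,Z)\le2\rho(x)+9\rho(x)/\kappa\le11\rho(x)/\kappa .\qquad∎$$

Once (2) holds, it holds forever. The next two lemmas assume (2) and
$$F(o,s)\le Mu,\qquad s\le R'/2,\qquad M_*\le M\le2^w,\tag{3}$$
where $M_*$ is a sufficiently large constant. For $x\in B(o,s)$, define
$$D(x)=\min\{s-\|ox\|,\ \operatorname{dist}(x,Z)\},$$
which is $1$-Lipschitz. Let $\theta=M^{-1/\alpha}\le1/2$. An active node $x\in B(o,s)$ is *crowded* if $\rho(x)<\theta D(x)$. The set of crowded nodes can only shrink.

**Lemma 6.** *There is a constant $C$ such that, under (2) and (3), $O(w)$ repetitions of $\mathrm{Knock}(Cu)$ leave fewer than $u$ crowded nodes, with error $2^{-10w}$.*

*Proof.* For crowded $x$, let $\varphi(x)=(D(x)/\rho(x))^{\alpha-d}\ge1$. Let $\Phi=\frac1u\sum_x\varphi(x)$, summed over the crowded nodes. No term ever increases, and $\Phi<1$ implies the goal. By (2) and (3), $\Phi\le2^{O(w)}$.

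We claim that, for a constant $K\ge1$,
$$\sum_x\varphi(x)F(x,\rho(x))\le Ku\sum_x\varphi(x).\tag{4}$$
Split the nodes $y$ that contribute to $F(x,\rho(x))$ into three sets.

1. *Nodes with $\|xy\|>D(x)/2$.* By (F1) and (F2), these contribute at most $(2\theta)^\alpha Mu=2^\alpha u$.

2. *Uncrowded nodes with $\|xy\|\le D(x)/2$.* These have $\rho(y)\ge\theta D(x)/2>\rho(x)/2$. By (F3), they contribute $O(u)$.

3. *Crowded nodes with $\|xy\|\le D(x)/2$.* Here $D(x)\le2D(y)$. We fix $y$ and show that, summing over the relevant $x$,
$$\sum_x\varphi(x)\min\{1,(\rho(x)/\|xy\|)^\alpha\}=O(u\varphi(y)).\tag{5}$$

At most $u$ of these $x$ have $\|xy\|<\rho(y)/2$. Each has $\rho(x)\ge\rho(y)/2$, and so $\varphi(x)\le4^{\alpha-d}\varphi(y)$.

Next consider those with $t\le\|xy\|<2t$, where $t\ge\rho(y)/2$. They have $\rho(x)\le4t$, so the open balls of radius $\rho(x)/2$ about them lie in $B(y,4t)$. No point lies in more than $u$ of these balls. Otherwise, the center $x$ of a largest such ball would have more than $u$ active nodes at distance less than $\rho(x)$. Comparing volumes gives $\sum_x\rho(x)^d\le u(8t)^d$. Their contribution to (5) is therefore at most
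$$(2D(y))^{\alpha-d}\,t^{-\alpha}\sum_x\rho(x)^d=O\big(u\,(D(y)/t)^{\alpha-d}\big).$$
Summing over $t=2^j\rho(y)/2$, $j\ge0$, proves (5), and hence (4).

By (4), at least half of the $\varphi$-weight is on nodes with $F(x,\rho(x))\le2Ku$. Take $C=2K/c_0$. For each such node $x$, apply Lemma 2 to $B(x,\rho(x))$, which contains more than $u\ge2$ active nodes. With probability at least $1/(8C)$, the event of that lemma occurs and $x$ is not the sender. In that case $x$ retires, unless the round surges.

Let $X$ be the fraction of the $\varphi$-weight for which this happens. Then $\mathrm E[X]\ge1/(16C)$, and Lemma 3 applies. ∎

**Lemma 7.** *Assume (2) and (3), and suppose that there are fewer than $u$ crowded nodes. Let $m=M^{1-2\eta}u$. Then $O(w)$ repetitions of $\mathrm{Relay}(m)$ attain $F(o,s/M^3)\le M^{1-\eta}u$, with error $2^{-10w}$.*

*Proof.* Let $\Phi$ be the indicator of $\mu(o,s/M^2)>m$. If $\Phi=0$, then (F2) gives
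$$F(o,s/M^3)\le m+M^{1-\alpha}u\le2m\le M^{1-\eta}u .$$
So assume that $\Phi=1$. By Lemma 3, it suffices to find an event of probability $\Omega(1)$, determined by the coins in the arena, on which one step makes $\Phi=0$ unless it surges.

*Many nodes near $o$ hear in the first round.* Let $\xi>0$ be a small constant, and take $M_*$ large enough that $q=\xi m\ge u$. Put $r=s/M$. Among the active nodes with $\|ox\|<r$, choose $x$ to minimize $\rho_q(x)/(r-\|ox\|)$. Write $\sigma=\rho_q(x)$ and $E=r-\|ox\|$.

Any active node of $B(o,r/M)$ has $\rho_q\le2r/M$. Comparing $x$ with such a node gives $\sigma/E\le4/M$.

By minimality, every active $y\in B(x,E/2)$ has $\rho_q(y)\ge\sigma/2$. By (F3), these nodes contribute $O(q)$ to $F(x,\sigma)$. By (F1) and (F2), the others contribute at most $(8/M)^\alpha Mu\le8^\alpha q$. So $F(x,\sigma)=O(\xi m)$, with a hidden constant independent of $\xi$. Fix $\xi$ so that $F(x,\sigma)\le c_0m$.

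Let $G=A\cap B(x,\sigma)$. Then $G\subseteq B(o,r)$ and $q<|G|\le m$. By Lemma 2, on an event of probability at least $\xi/4$, all but one of the nodes of $G$ hear.

*Few nodes of $B(o,s/2)$ hear in the first round.* Let $v\in B(o,s/2)$ be active, let $z$ be its nearest point in $Z$, and let $t=\|vz\|\le s/2$. Call $v$ *exposed* if

1. $B(v,t/2)$ contains a head, or
2. $B(z,t)$ contains at most $4^\alpha+1$ heads.

Both balls lie in the arena. Suppose that $v$ hears a sender $y$ with $\|vy\|>t/2$. Then every other sender in $B(z,t)$ contributes at least $4^{-\alpha}$ to $I(v,y)$, so condition 2 holds by (H2). Thus every node of $B(o,s/2)$ that hears is exposed.

We bound the expected number of exposed nodes. Every $y\in B(v,t/2)$ has $D(y)\ge t/2$. By (F3) and the bound on the number of crowded nodes, this ball contains $O(u\theta^{-d})=O(M^{1-4\eta}u)$ active nodes. There are at most $Mu$ choices of $v$. So the expected number that satisfy condition 1 is
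$$O\big(Mu\cdot M^{1-4\eta}u/m\big)=O(m).$$

For condition 2, fix $z\in Z$ and list the active nodes in order of distance from $z$. A node that satisfies condition 2 for this $z$ comes before the $(\lfloor4^\alpha\rfloor+2)$th head in the list. The expected number of such nodes is $O(m)$.

By Markov's inequality, $O(m)$ nodes are exposed, except with probability $\xi/8$. So, with probability at least $\xi/8$, this bound and the event concerning $G$ both hold. Condition on any such outcome.

*One node near $o$ transmits in the second round.* Let $Y$ consist of $G$ and the exposed nodes, so that $|Y|=O(m)$. Let $G'$ be $G$ without its first-round sender, so that $|G'|\ge\xi m/2$. With probability
$$(|G'|/m)(1-1/m)^{|Y|-1}=\Omega(1),$$
there is exactly one new head $y$ in $Y$, and it lies in $G'$. Then $y$ is the only sender in $B(o,s/2)$.

Independently, with probability at least $1/2$, the set $H$ of new heads in $B(o,R)\setminus B(o,s/2)$ satisfies $F_H(o,s)\le2Mu/m=2M^{2\eta}$. For a listener $v\in B(o,r)$, the senders in the arena then contribute to $I(v,y)$ at most
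$$\sum_{z\in H}(4r/\|oz\|)^\alpha\le(8/M)^\alpha F_H(o,s)\le2(8/M)^\alpha M^{2\eta}\le\gamma/2 .$$
The last inequality holds because $\alpha>1>2\eta$ and $M\ge M_*$. By Lemma 1, every active node of $B(o,r)$ other than $y$ retires. Hence $\Phi=0$. ∎

These three lemmas combine to cube the error of a reducer, up to a factor of $2^{3w}$ and a small additive term.

**Lemma 8.** *Let $\log M_*\le\tau\le w/2$. By appending $O(w\log(w/\tau))$ rounds, an $(h,a)$-reducer with error $\varepsilon$ can be turned into an $(h,a+\tau)$-reducer with error $2^{3w}\varepsilon^3+2^{-9w}$.*

*Proof.* By Lemma 5, the given reducer attains (2) with error $2^{3w}\varepsilon^3$. Put
$$M_j=2^{w(1-\eta)^j},\qquad s_0=R'/2,\qquad s_{j+1}=s_j/M_j^3 .$$
Let $J=O(\log(w/\tau))$ be the first index with $M_J\le2^\tau$.

We have $F(o,s_0)\le2^h=M_0u$. For $j=0,\ldots,J-1$, run the procedures of Lemmas 6 and 7 with $M=M_j$. They turn the bound $F(o,s_j)\le M_ju$ into $F(o,s_{j+1})\le M_{j+1}u$. Their steps do not depend on $o$, $R$, or $Z$. Their total error is at most $2J\cdot2^{-10w}\le2^{-9w}$.

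At the end, $F(o,s_J)\le2^{a+\tau}$, and
$$s_J\ge2^{-3w-1-3w/\eta}R\ge2^{-\lambda w/2}R\ge2^{-\lambda(w-\tau)}R .\qquad∎$$

*Proof of Theorem 1.* We first suppose that the nodes know $L$. Put
$$w_0=\max\{2,\log M_*\}\cdot\log L,\qquad\delta=1/\log L .$$
Define $\mathrm{Reduce}(h,b)$ as follows.

- If $h-b\le w_0$, run the reducer of Lemma 4.
- Otherwise, let $\tau=\delta\min\{h-b,\,b\}$, $a=b-\tau$, and $h'=(h+a)/2$. Run $\mathrm{Reduce}(h,h')$, then $\mathrm{Reduce}(h',a)$, and then the rounds of Lemma 8.

The algorithm begins with $\mathrm{Reduce}(L,16w_0)$.

*The parameters are valid.* Call $h-b$ the *span* of a call. The span of a child is between $1/2$ and $(1+\delta)/2$ times that of its parent. So every span is at least $w_0/2\ge\log L$, and the recursion has depth at most $2\log L$.

The second argument of a child is at least $1-\delta$ times that of its parent. So it is always at least $16w_0(1-\delta)^{2\log L}\ge w_0$. It follows that $\log M_*\le\tau\le(h-a)/2$ in every internal call, as Lemma 8 requires.

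*The error is small.* We show by induction that $\mathrm{Reduce}(h,b)$ is an $(h,b)$-reducer with error $2^{-8(h-b)}$. For leaves this is Lemma 4.

In an internal call, let $w=h-a$. Each child has span $w/2$, so together they form an $(h,a)$-reducer with error $2\cdot2^{-4w}$. By Lemma 8, the whole call has error at most
$$2^{3w}\cdot8\cdot2^{-12w}+2^{-9w}=9\cdot2^{-9w}\le2^{-8(h-b)} .$$

*The running time is small.* A call at depth $i$ has span at most $2^{-i}(1+\delta)^iL\le e^2\,2^{-i}L$. So the spans at each depth sum to $O(L)$, and so do the spans of all the leaves. By Lemma 4, the leaves take $O(Lw_0)=O(L\log L)$ rounds in total.

An internal call with $h\le2b$ has $\tau=\delta(h-b)$, and so it adds $O((h-b)\log\log L)$ rounds. Over all depths, these calls contribute $O(L\log L\log\log L)$ rounds.

The calls with $h>2b$ lie on one path from the root. A first child is never of this kind, since $2h'=h+a>h$. If a second child is of this kind, then $h'>2a$, so $h>3a\ge2b$ and its parent is of this kind too. The spans along this path decrease geometrically, and each call adds $O((h-b)\log L)$ rounds. So these calls contribute $O(L\log L)$ rounds.

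*One node remains.* Choose any $o\in V$, and take $R$ so large that $B(o,2^{-\lambda L}R)$ contains $V$. This is an $L$-arena, because $|V|\le2^L$. So, after $\mathrm{Reduce}(L,16w_0)$, at most $2^{16w_0}$ nodes are active, unless a round surges or an event of probability at most $2^{-8(L-16w_0)}\le2^{-2L}$ occurs. There are at most $L^2$ rounds, so a surge has probability at most $L^22^{-2L}$.

Next, for $j=\lceil16w_0\rceil,\ldots,1$, run $\mathrm{Knock}(2^j)$ for $12L$ rounds. While $2^{j-1}<|A|\le2^j$, each round has exactly one sender with probability at least $1/8$. Such a round retires every other node, by (H1). So stage $j$ reduces the bound $|A|\le2^j$ to $|A|\le2^{j-1}$, except with probability $(7/8)^{12L}\le2^{-2L}$. These stages take $O(L\log L)$ rounds.

Finally, every active node transmits for one round. With probability at least $1-2^{-L}$, there is exactly one such node.

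*The value of $L$ need not be known.* Run this algorithm for $L=L_0,2L_0,4L_0,\ldots$, without reactivating any node. The active set never becomes empty, and the analysis holds for any initial active set. So the first run with $L\ge\log n$ succeeds with probability at least $1-1/n$. The lengths of the runs grow geometrically, so this run ends within $O(\log n\cdot\log\log n\cdot\log\log\log n)$ rounds. ∎

## 4 Discussion

**Summary.** With uniform power, contention resolution on a fading channel takes $(\log n)^{1+o(1)}$ rounds in the worst case. The near-logarithmic bound holds for every placement, however large the ratio between its longest and shortest distances.

**Open Problem.** We do not know whether $O(\log n)$ rounds suffice. Our two extra factors have separate causes. The factor $\log\log n$ is the depth of the recursion. The factor $\log\log\log n$ is the number of Relay parameters that Lemma 8 tries in a typical call.

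**Leader Election and Consensus.** If a bound $n$ is known, then one run with $L=\max\{L_0,\lceil\log n\rceil\}$ suffices, and all nodes can stop together. If the retired nodes listen in the last round, then they all hear the leader. By sending its input in that round, the leader also solves consensus within the same time and error bounds.

**Weak Receivers.** The algorithm never reads the contents of a message, and it follows a fixed schedule. Besides the round number, a node remembers only whether it is active and whether it heard something in the previous round. The proof uses the channel only through (H1) and (H2). So Theorem 1 still holds if an adversary, who does not know future coin tosses, decides every reception with $\gamma<I(x,y)\le1$.

## References

[1] R. Bar-Yehuda, O. Goldreich, and A. Itai. On the time-complexity of broadcast in multi-hop radio networks: An exponential gap between determinism and randomization. *J. Comput. Syst. Sci.* 45, 1992.

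[2] M. Farach-Colton, R. J. Fernandes, and M. A. Mosteiro. Lower bounds for clear transmissions in radio networks. In *Proc. LATIN*, 2006.

[3] J. T. Fineman, S. Gilbert, F. Kuhn, and C. Newport. Contention resolution on a fading channel. In *Proc. PODC*, 2016. Journal version in *Distributed Computing*, doi:10.1007/s00446-018-0323-9.

[4] P. Gács. Reliable computation with cellular automata. *J. Comput. Syst. Sci.* 32, 1986.

[5] M. M. Halldórsson, S. Holzer, E. A. Markatou, and N. Lynch. Leader election in SINR model with arbitrary power control. *Theoret. Comput. Sci.* 811:21–28, 2020.

[6] T. Jurdziński and G. Stachowiak. The cost of synchronizing multiple-access channels. In *Proc. PODC*, 2015.

[7] G. L. Miller and J. H. Reif. Parallel tree contraction and its application. In *Proc. FOCS*, 1985.

[8] M. Mitzenmacher and E. Upfal. *Probability and Computing*. Cambridge University Press, 2005.

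[9] T. Moscibroda and R. Wattenhofer. The complexity of connectivity in wireless networks. In *Proc. INFOCOM*, 2006.

[10] C. Newport. Radio network lower bounds made easy. In *Proc. DISC*, 2014. arXiv:1405.7300.
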